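# Threshold Law for Tetramer Bound States in Heteronuclear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distance between the points at which the $H_2L$ trimer and the $H_3L$ tetramers dissolve into the $HL$ dimer threshold. Here $H$ is a boson of mass $M$ and $L$ is a distinguishable atom of mass $m$. The full four-body problem is treated analytically in the zero-range two-channel model. We prove that the relative distance for the $j$th tetramer lies between $C^{-1}e^{-j\pi/s_0}$ and $Ce^{-j\pi/s_0}$, where $s_0$ is the Efimov exponent of a dimer and two atoms. One constant $C$ serves for all $j$ and all mass ratios. The distance for the lowest tetramer is therefore never zero, and it is of order $\exp[-\sqrt3\,\pi^2m/(4M)]$. The excited tetramers form an infinite series whose scaling factor is at least 1986, even as $M/m\to\infty$. We compare with earlier numerical and Born–Oppenheimer results.

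## I. Introduction

Three particles with resonant short-range forces can bind into a geometric series of trimers [1–3]. The sizes of successive trimers differ by a factor that depends on the masses and on the number of resonant pairs. It is 22.7 for identical bosons and 1986.1 for equal masses with two resonant pairs. Such states have been detected through atom losses in ultracold gases [4], including Cs-Li mixtures [5].

In a mixture of bosons $H$ with an atom $L$, the $H_2L$ trimers are accompanied by $H_3L$ tetramers. These were studied by Wang et al. [6], by Blume and Yan [7], and by Blume [8]. Schmickler, Hammer and Hiyama [9] followed the lowest trimer and tetramer to the dimer threshold, using Gaussian potentials and the mass ratios $M/m=7/6$, $87/7$ and $133/6$. They found that the two crossing points, $c_3$ and $c_4$, nearly coincide, and that $c_d=c_4-c_3$ shrinks as $M/m$ decreases. A fitted dimer-atom-atom model suggested that $c_d\to0$ for $M/m\to0$, but it could not reproduce all three points. Deltuva had found a similar near coincidence for identical bosons [10].

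Shi, Yoshida, Levinsen and Parish [11, 12] subsequently considered an infinitely heavy $L$ atom in the two-channel model. They found that trimer and tetramer then disappear at the same point, which they called a multibody resonance. To our knowledge, the law by which this resonance splits at finite mass has not been derived.

A related question concerns the Efimov states of a dimer and two atoms near $c_3$. A pointlike dimer has two resonant pairs, and its exponent $s_0$ is the positive root of [2]

$$
s\cosh\frac{\pi s}{2}=\frac{2\sinh\omega s}{\sin2\omega},\qquad \sin\omega=\frac{M}{2M+m}. \tag{1}
$$

This gives $e^{\pi/s_0}\ge1986$. The Born–Oppenheimer calculation of Ref. [6] instead suggested a factor near 20, and Ref. [9] left the disagreement open. On the mathematical side, Sobolev derived the logarithmic counting law for three particles [13]. An extension to three clusters was stated in Ref. [14], and its proof was disputed in Ref. [15]. These works treat fixed masses, and we do not use their theorems.

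In this paper, we answer both questions for the two-channel model. Let $c_d^{(j)}$ be the distance from the trimer crossing to the crossing of the $j$th tetramer, so that $c_d=c_d^{(1)}$. We prove that

$$
C^{-1}e^{-j\pi/s_0}\le \frac{c_d^{(j)}}{c_3}\le C\,e^{-j\pi/s_0} \tag{2}
$$

with $C$ independent of $j$ and $M/m$. The uniformity is the essential point. A counting formula with an error of one state would leave a factor $e^{\pi/s_0}$ undetermined, and thus say nothing about the size of $c_d$.

## II. Interaction

We use the standard two-channel Hamiltonian of a Feshbach resonance [16],

$$
\hat H=\sum_{\mathbf k}\Big[\frac{k^2}{2M}h_{\mathbf k}^\dagger h_{\mathbf k}+\frac{k^2}{2m}l_{\mathbf k}^\dagger l_{\mathbf k}+\Big(\nu_0+\frac{k^2}{2(M+m)}\Big)d_{\mathbf k}^\dagger d_{\mathbf k}\Big]+g_0\sum_{\mathbf k,\mathbf q}\big(d^\dagger_{\mathbf k+\mathbf q}h_{\mathbf k}l_{\mathbf q}+\text{h.c.}\big),
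$$

where $h$, $l$ and $d$ annihilate a boson, the $L$ atom and the closed-channel molecule. As in Ref. [9], the bosons do not interact with each other. Only one boson at a time can occupy the closed channel. This blocking [11] takes the place of the repulsive three-body potential of Refs. [7, 9].

We set $\hbar=2Mm/(M+m)=1$, allow any mass ratio, and define

$$
\alpha=\frac{M}{M+m},\qquad \beta=\frac{\alpha}{1+\alpha}=\sin\omega\le\frac12,\qquad \gamma=1-\alpha^2 .
$$

Consider $n+1$ bosons and one $L$ atom at total momentum zero. Let $\chi(\mathbf k_1,\dots,\mathbf k_n)$ be the symmetric amplitude for the molecule and $n$ bosons. The kinetic energy is $T$ in the open channel and $\gamma D$ in the closed channel, where

$$
T=\sum_{i=0}^nk_i^2+2\alpha\sum_{0\le i<i'}\mathbf k_i\cdot\mathbf k_{i'},\qquad D=\sum_{i=1}^nk_i^2+2\beta\sum_{1\le i<i'}\mathbf k_i\cdot\mathbf k_{i'} .
$$

We eliminate the open channel and absorb the divergent part of the molecular self-energy into $\nu_0$. This gives

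$$
\Big[R^*(\gamma D-E)+\sqrt{\gamma D-E}-\frac1a\Big]\chi=\sum_{i=1}^n\int\frac{d^3k_0}{2\pi^2}\,\frac{\chi(\mathbf k_i\to\mathbf k_0)}{T-E}, \tag{3}
$$

with the scattering length $a$ and the range parameter $R^*=4\pi/g_0^2$. As usual, Eq. (3) defines the zero-range model. For $n=0$ it gives the dimer, with $E=-\kappa^2$ and $1/a=\kappa+R^*\kappa^2$.

The difference of the two sides of Eq. (3) is a Schur complement of $\hat H-E$, and it decreases with $E$. The number of bound states below $E$ is therefore its *index*, the largest dimension of a subspace on which its quadratic form is negative definite. Let $E$ increase to $-\kappa^2$, and measure momenta in units of $\kappa$. The number of states below the dimer energy is then the index of

$$
\tau(D)-\sum_{i=1}^nX_i,\qquad \tau(D)=rD+\sqrt{1+\gamma D}-1,\qquad r=\gamma R^*\kappa, \tag{4}
$$

where $X_i$ replaces $\mathbf k_i$ by $\mathbf k_0$ with the kernel $1/[2\pi^2(1+T)]$.

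The analogue of the variable $r_0/a$ of Ref. [9] is $c=R^*/a$. The last trimer disappears at $c=c_3$. Beyond this point the lowest four-body threshold is $HL+H+H$. We define $c_d^{(j)}$ as the supremum of the values $c-c_3>0$ for which at least $j$ tetramers are bound.

## III. Method

We reduce Eq. (4) to a one-dimensional problem with controlled remainders. The passage to a convolution in the logarithm of the momentum follows the idea of Ref. [13]. Wiener–Hopf factorization and the comparison of convolution operators with differential operators are classical tools [17].

All functions are real, and we include the endpoints $\alpha=0$ and $\alpha=1$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $\alpha$ and of all other variables. The same holds for the positive constants $b$ and $C$, which may change from line to line.

### A. Three-body input

For $z\ge0$, define an operator on $L^2(\mathbb R^3)$ by

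$$
B_z(\mathbf k,\mathbf k')=\frac{x_z(\mathbf k,\mathbf k')}{\sqrt{\tau(k^2+z)\,\tau(k'^2+z)}},\qquad x_z=\frac{1}{2\pi^2\,(1+\gamma z+k^2+k'^2+2\alpha\,\mathbf k\cdot\mathbf k')}.
$$

A trimer exists if and only if $B_0$ has an eigenvalue above 1. Let $r_3(\alpha)$ be the value of $r$ at which the largest eigenvalue equals 1. From now on, $\tau$ and $B_z$ are taken at $r=r_3$. The following facts are proved in Appendix A.

**Lemma 1.** *The function $r_3$ is continuous and $r_3\asymp1$. For $z\ge3/4$, $\|B_z\|\le1-b$. For $z\le1$, the largest eigenvalue $\lambda_z$ is simple, it has a positive, radial, normalized eigenfunction $e_z$, and the rest of the spectrum lies below $1-b$. With $D=k^2+z$ and $D'=k'^2+z$,*

$$
\int d^3k\,B_z(\mathbf k,\mathbf k')^2\lesssim\frac1{D'(1+D')}\quad(z\ge0),\qquad e_z(\mathbf k)\lesssim\frac1{\sqrt{D(1+D)}} . \tag{5}
$$

*There is a number $\nu\asymp1$ such that, for $z\le1$,*

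$$
\sqrt D\,e_z(\mathbf k)=\nu+O(D^{1/4}),\qquad 1-\lambda_z=2\pi^2\nu^2\sqrt z\,\big[1+O(z^{1/4})\big]\asymp\sqrt z . \tag{6}
$$

*Both $\lambda_z$ and $e_z(\mathbf k)$ are continuous in $\alpha$, $z$ and $\mathbf k\neq0$.*

### B. Four-body eigenvalue problem

For $n=2$, put $\mathbf p=\mathbf k_2$, $\mathbf k=\mathbf k_1+\beta\mathbf p$, $\mathbf k'=\mathbf k_0+\beta\mathbf p$ and $z=(1-\beta^2)p^2$. Then

$$
D=k^2+z,\qquad T=\gamma z+k^2+k'^2+2\alpha\,\mathbf k\cdot\mathbf k'.
$$

Hence $B=\tau^{-1/2}X_1\tau^{-1/2}$ acts as $B_z$ at fixed $\mathbf p$. Let $\Pi$ exchange $\mathbf k_1$ and $\mathbf k_2$, and let $\mathcal B=B+\Pi B\Pi$ act on symmetric functions. Denote the index of $1+t-\mathcal B$ by $\mathcal N(t)$, and put

$$
t_j=\sup\{t>0:\mathcal N(t)\ge j\}.
$$

Since $\|\mathcal B\|\le2$, we have $t_j\le1$.

At $r=r_3(1+\delta)$, Eq. (4) gains the term $\delta r_3D$, which lies between $b\delta\tau$ and $\delta\tau$. The number of tetramers therefore lies between $\mathcal N(\delta)$ and $\mathcal N(b\delta)$. From $c=R^*\kappa+(R^*\kappa)^2$ we also have $\delta\le c/c_3-1\le2\delta+\delta^2$. Thus

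$$
c_d^{(j)}/c_3\asymp t_j . \tag{7}
$$

Next we separate the resonant channel. For a function $g$ on the ball $p<1$, define

$$
(Ug)(\mathbf k_1,\mathbf k_2)=\sqrt{\lambda_z}\,e_z(\mathbf k)\,g(\mathbf p),\qquad B^\flat=B-UU^* .
$$

Then $U^*U=\lambda_z$, $B^\flat U=0$ and $B^\flat\le1-b$. For square-integrable $g$ and symmetric square-integrable $\phi$, set $\psi=\phi+(1+\Pi)Ug/\sqrt2$ and

$$
\mathcal Q_t=\|\psi\|^2-\frac{\langle\psi,\mathcal B\psi\rangle}{1+t}+(1+t)\Big\|g-\frac{\sqrt2\,U^*\psi}{1+t}\Big\|^2 . \tag{8}
$$

The variables $\psi$ and $g$ are independent, so $\mathcal Q_t$ has index $\mathcal N(t)$. Expanding with $\langle\psi,\mathcal B\psi\rangle=2\langle\psi,B\psi\rangle$ gives

$$
\mathcal Q_t=\langle g,(1+t-\lambda_z)g\rangle-\langle Ug,\Pi Ug\rangle+\|\phi\|^2-\frac{\big\langle\sqrt2\phi+\Pi Ug,\;B^\flat(\sqrt2\phi+\Pi Ug)\big\rangle}{1+t}. \tag{9}
$$

We split off the $s$-wave by writing

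$$
f=\sqrt{1-\lambda_z}\;g=\frac{u(x)}{\sqrt{4\pi p^3}}+f_\perp,\qquad x=-\ln p>0,
$$

where $f_\perp$ has zero angular mean. The remaining variables are collected in $\xi=(f_\perp,\phi)$.

**Lemma 2.** *For $0\le t\le1$,*

$$
\mathcal Q_t=\mathcal E[u]+t\|g\|^2+\mathcal S[\xi]+\mathcal R[u,\xi],\qquad \mathcal E[u]=\int u^2-\iint K(x-x')\,u(x)u(x'), \tag{10}
$$

*where $K$ has the Fourier transform*

$$
\widehat K(s)=\frac{2\sinh\omega s}{s\sin2\omega\,\cosh(\pi s/2)}=\frac{2\omega}{\sin2\omega}\int_0^1dy\,\frac{\cosh y\omega s}{\cosh(\pi s/2)} . \tag{11}
$$

*The form $\mathcal S$ satisfies $\mathcal S[\xi]\asymp\|\xi\|^2$. The form $\mathcal R$ is that of an operator with Hilbert–Schmidt norm $O(1)$, evaluated on $(e^{-x/8}u,\xi)$. As $(\alpha,t)\to(0,0)$, the operator of $\mathcal S$ converges strongly, and that of $\mathcal R$ in norm, to its value at $\alpha=t=0$.*

The proof is given in Appendix B. Note that $\widehat K(s_0)=1$ is Eq. (1).

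### C. Mapping to a differential operator

**Lemma 3.** *There is a linear bijection $u\mapsto v$ from $L^2(0,\infty)$ onto $H_0^1(0,\infty)$ such that, for $|\sigma|\le1/2$,*

$$
\mathcal E[u]=\int_0^\infty(v'^2-s_0^2v^2),\qquad \int_0^\infty e^{2\sigma x}u^2\asymp\int_0^\infty e^{2\sigma x}(v'^2+v^2). \tag{12}
$$

*In each of these weighted norms, the map $v\mapsto u$ depends norm-continuously on $\alpha$.*

*Proof.* We first locate the zeros of $1-\widehat K$ in the strip $|\mathrm{Im}\,s|<1$, using the integral in Eq. (11) and $\omega\le\pi/6$.

- For real $s$, the integrand has a negative derivative with respect to $s^2$. Since $\widehat K(0)\ge1$ and $\widehat K(\infty)=0$, there is exactly one root $s_0^2\ge0$, and it is simple in $s^2$. It is continuous and increasing in $\alpha$, and it vanishes only at $\alpha=0$.
- For imaginary $s\ne0$, the integrand exceeds 1, so $\widehat K>1$.
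- For $s=s_1+is_2$ with $s_1>0$ and $0<s_2<1$, we have $\arg\cosh\vartheta s=\arctan(\tanh\vartheta s_1\tan\vartheta s_2)$. This increases strictly for $0\le\vartheta\le\pi/2$ and stays below $\pi/2$. The integrand thus has a negative imaginary part, and $\widehat K\neq1$.

The other quadrants follow by symmetry. Consequently

$$
w(s)=\frac{(1+s^2)\,[1-\widehat K(s)]}{s^2-s_0^2}
$$

is analytic and free of zeros in the strip, positive for real $s$, and jointly continuous in $s$ and $\alpha$. For $|\mathrm{Im}\,s|\le3/4$ we have $\ln w=O(1/(1+|s|^2))$. A contour shift shows that $\ln w$ is the Fourier transform of a real even function $h$ with $|h(x)|\lesssim e^{-3|x|/4}$. This function depends continuously on $\alpha$.

Let $\mathcal G$ be the exponential of convolution with $h\mathbf 1_{x>0}$. Its Fourier multiplier has squared modulus $w$. Both $\mathcal G$ and $\mathcal G^{-1}$ preserve support in $x>0$. By Young's inequality, they are uniformly bounded and norm-continuous in $\alpha$ on the weighted spaces.

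Define $v$ by $v'+v=\mathcal Gu$ and $v(0)=0$, that is, $v(x)=\int_0^xe^{y-x}(\mathcal Gu)(y)\,dy$. Young's inequality gives the norm equivalence. The identity $(1-\widehat K)|\hat u|^2=(s^2-s_0^2)|\hat v|^2$ gives the formula for $\mathcal E$. ∎

Since $v(0)=0$, the Cauchy–Schwarz inequality yields $v(x)^2\le8e^{x/8}\int e^{-y/8}v'(y)^2dy$. Therefore

$$
\int e^{-x/4}u^2\lesssim\int e^{-x/8}v'^2 . \tag{13}
$$

## IV. Benchmark: The Static Limit

For $\alpha=0$, Refs. [11, 12] found that no tetramer survives beyond $c_3$. We recover this result in a strict form, which the upper bound in Eq. (2) requires.

**Lemma 4.** *At $\alpha=0$ there is a function $W$, positive almost everywhere, such that $\|\psi\|^2-\langle\psi,\mathcal B\psi\rangle\ge\int W\psi^2$.*

*Proof.* Write the threshold solution of the trimer problem as $\chi_0(k)=e_0(k)/\sqrt{\tau(k^2)}=G(k)/k^2$. With $y=\sqrt{1+k^2}$, its equation becomes

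$$
G(k)=\frac{1+1/y}{1+r_3(1+y)}\;\frac2\pi\int_0^\infty\frac{G(yq)}{1+q^2}\,dq . \tag{14}
$$

The right-hand side maps bounded, nonnegative, nonincreasing functions to functions of the same kind. Iterating it from $\mathbf 1_{[0,1]}$ amounts to applying powers of $B_0$, which converge to the projector onto $e_0$. Hence $G$ is nonincreasing. The prefactor in Eq. (14) decreases strictly, so $G$ does too.

Now take $\Phi=\chi_0(k_1)\chi_0(k_2)$, with $D=k_1^2+k_2^2$. The trimer equation gives $X_1\Phi=\tau(D)\chi_0(\sqrt D)\chi_0(k_2)$. It follows that

$$
1-W:=\frac{(X_1+X_2)\Phi}{\tau(D)\,\Phi}=\frac{k_1^2}{D}\frac{G(\sqrt D)}{G(k_1)}+\frac{k_2^2}{D}\frac{G(\sqrt D)}{G(k_2)}<1
$$

whenever $k_1k_2\ne0$. The kernels of the $X_i$ are positive and symmetric. We may therefore insert the Schur inequality $2\chi\chi'\le\chi^2\Phi'/\Phi+\chi'^2\Phi/\Phi'$, where primes denote values at the second argument of the kernel. This yields $\langle\chi,(X_1+X_2)\chi\rangle\le\int(1-W)\tau\chi^2$, which is the claim for $\psi=\sqrt\tau\,\chi$. ∎

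## V. Tetramer and Trimer Thresholds

**Theorem.** *In the two-channel model there is a constant $C$ such that Eq. (2) holds for every $j\ge1$ and every $0<M/m<\infty$.*

By Eq. (7), we must show that $t_j\asymp e^{-j\pi/s_0}$. Put $\ell=\ln(1/t)$. Equation (6) gives

$$
t\|g\|^2\asymp\int e^{x-\ell}u^2+t\int d^3p\,\frac{f_\perp^2}{p}. \tag{15}
$$

The detuning thus acts as a wall at $x\approx\ell$. We compare $\mathcal Q_t$ from both sides with $\int(v'^2-s_0^2v^2)$ on an interval with Dirichlet ends. If the interval has length $Y$, the index of this form is the number of integers $j\ge1$ with $j\pi<s_0Y$.

### A. Lower bound

Choose $\xi=0$ and $v\in H_0^1(0,\ell)$. The argument for Eq. (13), applied at the right end, gives $\int e^{x-\ell}v^2\lesssim\int e^{(x-\ell)/2}v'^2$. Equations (10), (12), (13) and (15) then imply

$$
\mathcal Q_t\le\int_0^\ell\big[(1+\theta_+)v'^2-s_0^2v^2\big]dx,\qquad \theta_+=C\big(e^{-x/8}+e^{(x-\ell)/2}\big).
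$$

Introduce the variable $y$ by $dy=dx/(1+\theta_+)$. The right-hand side is at most $\int(v_y^2-s_0^2v^2)\,dy$, on an interval of length at least $\ell-\int_0^\ell\theta_+\ge\ell-C$. Hence $\mathcal N(t)\ge j$ whenever $\ell>j\pi/s_0+C$. This proves $t_j\gtrsim e^{-j\pi/s_0}$.

### B. Short-distance inequality

For the opposite bound we must exclude additional binding by the remainder $\mathcal R$.

**Lemma 5.** *There is a number $\Lambda\ge8$ such that, with $\theta(x)=(1-1/\Lambda)e^{-x/\Lambda}$,*

$$
\int_0^\infty\theta\,v'^2+\mathcal S[\xi]+\mathcal R[u,\xi]\ge0 \tag{16}
$$

*holds in two cases:*

*(i) for all $\alpha,t\in[0,1]$, on a subspace of codimension at most $\Lambda$;*

*(ii) for $\alpha,t\le1/\Lambda$, on the whole space.*

*Proof.* Each statement persists when $\Lambda$ is increased, so we can treat them separately.

(i) By the Hilbert–Schmidt bound, $\mathcal R\ge-\varepsilon(\|e^{-x/8}u\|^2+\|\xi\|^2)$ on a subspace of codimension $O(\varepsilon^{-2})$. For a small fixed $\varepsilon$, Eq. (13) and $\mathcal S\gtrsim\|\xi\|^2$ give the claim.

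(ii) Suppose the statement is false. Then there is a sequence with $\Lambda\to\infty$ and $\alpha,t\to0$ along which Eq. (16) is violated. Normalize the violating vectors by $\int\theta v'^2+\|\xi\|^2=1$. Then $\mathcal R\le-b$ along the sequence.

Pass to a subsequence on which $\sqrt\theta\,v'$ and $\xi$ converge weakly, and call the limits $v'$ and $\xi$, with $v(0)=0$. By Eq. (13) and Lemma 3, $e^{-x/8}u$ also converges weakly, and its limit corresponds to $u=\mathcal G^{-1}(v+v')$ at $\alpha=0$. The operators of $\mathcal R$ are compact and converge in norm, so the values of $\mathcal R$ converge. The other two terms are weakly lower semicontinuous. At $\alpha=t=0$ we therefore obtain

$$
\int v'^2+\mathcal S[\xi]+\mathcal R[u,\xi]\le0,\qquad \mathcal R[u,\xi]\le-b . \tag{17}
$$

The limit defines functions $g$ and $\psi$ pointwise, but we do not yet know that they are square integrable.

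Choose $v_i\in C_c^\infty(0,\infty)$ with $v_i'\to v'$ in $L^2$. Cut off $f_\perp$ for $p<1/i$, and keep $\phi$ fixed. The resulting $g_i$ are square integrable by Eq. (12). Since $s_0=0$ at $\alpha=0$, Eq. (13) shows that $\mathcal Q_0[g_i,\phi]$ tends to the first expression in Eq. (17). Along a subsequence, $\psi_i\to\psi$ almost everywhere. Equation (8), Lemma 4 and Fatou's lemma give $\int W\psi^2\le0$. Hence $\psi=0$.

In the region $k_1>1$, the function $\Pi Ug$ vanishes, so $Ug=-\sqrt2\phi$ there. By positivity and continuity, $\int_{k>1}\lambda_ze_z^2\,d^3k\ge b$. It follows that $g$ is square integrable.

Equations (8) and (10) now apply to the limit itself. They show that the first expression in Eq. (17) equals $\mathcal Q_0=\|g\|^2$. Thus $g=0$, and then $\phi=0$. This contradicts $\mathcal R\le-b$. ∎

### C. Upper bound

Wherever Eq. (16) holds, Eqs. (10), (12) and (15) give

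$$
\mathcal Q_t\ge\int_0^\infty\big[(1-\theta)v'^2+(be^{x-\ell}-s_0^2)v^2\big]dx .
$$

Choose $x_1=\ell+C$ so that $be^{x_1-\ell}\ge1+s_0^2$. Since $1-\theta\ge1/\Lambda$, the region $x>x_1$ contributes at least

$$
\frac1\Lambda\int_{x_1}^\infty(v'^2+v^2)\ge\frac{v(x_1)^2}{\Lambda}.
$$

On $(0,x_1)$ introduce $y$ by $dy=dx/(1-\theta)$. This interval has $y$-length at most $x_1+\Lambda^2$, and it contributes at least $\int(v_y^2-s_0^2v^2)\,dy$. Continue $v$ linearly to zero over a further $y$-interval of length $\Lambda$. The kinetic energy of this piece is exactly $v(x_1)^2/\Lambda$. Hence $\mathcal Q_t$ is bounded below by the Dirichlet form of the continued function, on an interval of length at most $\ell+C$.

In case (ii) of Lemma 5 we conclude that

$$
\mathcal N(t)\le\frac{s_0}{\pi}(\ell+C). \tag{18}
$$

In case (i), at most $\Lambda$ must be added on the right. For $\alpha\ge1/\Lambda$ we have $s_0\ge b$, so this term can be absorbed into $C$. Equation (18) therefore holds for every $\alpha>0$ and every $t\le1/\Lambda$.

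Finally, take $t=t_j/(2\Lambda)$, for which $\mathcal N(t)\ge j$. Equation (18) gives $t_j\lesssim e^{-j\pi/s_0}$, and the theorem is proved. ∎

## VI. Dimer-Atom-Atom Efimov States

### A. Width of the tetramer window

For small $\omega$, Eq. (1) gives $s_0=\frac{4\omega}{\sqrt3\,\pi}[1+O(\omega^2)]$. Moreover, $1/\omega=m/M+2+O(\beta)$. The difference $\pi/s_0-\sqrt3\pi^2m/(4M)$ is therefore bounded over all mass ratios, and the theorem has the following consequence.

**Corollary.** *Uniformly for $0<M/m<\infty$,*

$$
\frac{c_d}{c_3}\asymp\exp\Big(-\frac{\sqrt3\,\pi^2}{4}\,\frac mM\Big). \tag{19}
$$

The tetramer outlives the trimer at every finite mass ratio, including $M=m$. The recoil of the $L$ atom thus always splits the multibody resonance of Refs. [11, 12]. The splitting is smaller than any power of $M/m$, so no finite order of a recoil expansion can detect it.

The proof also explains the exponent. Closed-channel blocking forces a node of $v$ near $x=0$, and the detuning forces another near $x=\ell$. The first tetramer appears when half a wavelength, $\pi/s_0$, fits between them.

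### B. Scaling factor

The theorem shows that the number of tetramers diverges as $c\to c_3$ from above, with

$$
\lim_{j\to\infty}\big(c_d^{(j)}\big)^{-1/j}=e^{\pi/s_0}\ge1986 .
$$

In this model, the scaling factor is therefore the one for two resonant pairs, as expected in Refs. [2, 9]. It is not the identical-boson value suggested by the Born–Oppenheimer picture [6].

One might expect a regime with factor 22.7 to open up as $M/m$ grows. The uniformity of $C$ excludes this, because

$$
c_d^{(j)}/c_d^{(j+i)}\ge C^{-2}\,1986^{\,i}.
$$

The number of consecutive levels that can follow the smaller spacing is thus bounded independently of the mass ratio. A small ratio between the first two levels, as reported in Ref. [6], is not excluded.

### C. Comparison with numerical results

The table lists the scale set by Eq. (1).

| $M/m$ | $1$ | $7/6$ | $87/7$ | $133/6$ | $\infty$ |
|---|---|---|---|---|---|
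| $s_0$ | 0.257 | 0.272 | 0.394 | 0.402 | 0.414 |
| $e^{-\pi/s_0}$ | $5\times10^{-6}$ | $9\times10^{-6}$ | $3\times10^{-4}$ | $4\times10^{-4}$ | $5\times10^{-4}$ |

Reference [9] reports $c_d/c_3=5.8\times10^{-5}$ at $M/m=7/6$ and extrapolates to about $10^{-3}$ at $M/m=30$. Both values are within one order of magnitude of $e^{-\pi/s_0}$. This comparison is only indicative, since the interactions differ and we have not computed $C$. In particular, for $M/m\gg1$ our trimer crossing lies at $R^*\kappa=r_3/\gamma\gg1$, where the dimer is mostly in the closed channel.

## VII. Summary and Outlook

We have derived the positions at which all $H_3L$ tetramers beyond the last trimer crossing reach the dimer threshold in the two-channel model, up to one constant factor that is common to all levels and mass ratios. The resulting law accounts for the near coincidence of the trimer and tetramer crossings observed in Ref. [9] and gives its dependence on the masses. It also fixes the scaling factor of the dimer-atom-atom Efimov states from the four-body equations, without assuming a pointlike dimer.

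Our bounds do not determine the prefactor, and they do not prove that $c_d/c_3$ is strictly monotonic in $M/m$. They are also not a theorem about the Gaussian potentials of Ref. [9]. An extension to those potentials would require analogues of Lemmas 1 and 2 and, above all, of the static inequality in Lemma 4. The corresponding thresholds for four or more bosons remain open.

## Appendix A: Proof of Lemma 1

**Kernel bounds.** At first let $r>0$ be arbitrary. We have $rD\le\tau(D)\le(r+\frac12)D$ and

$$
(2\pi^2x_z)^{-1}=1+\gamma D'+|\mathbf k+\alpha\mathbf k'|^2 .
$$

The integral $I=\int d^3k\,x_z^2/(k^2+z)$ is therefore bounded. For $D'\ge1$, the region $k^2+z\ge D'/16$ contributes $O(1/D')$ to $I$. In the remaining region the denominator of $x_z$ exceeds $(k'-k)^2\ge D'/2$, and the contribution is $O(D'^{-3/2})$. This proves the first bound in Eq. (5), with a factor $r^{-2}$.

Hence $B_z$ has Hilbert–Schmidt norm $O(1/r)$. It is continuous in $(\alpha,r,z)$ in this norm, because its kernel is continuous, is locally bounded by $C/(r\,kk')$, and has uniformly small tails. The kernel is strictly positive. By the Perron–Frobenius theorem, the largest eigenvalue is simple and equals the norm, and its eigenfunction is positive and radial. This eigenvalue decreases strictly with $r$ and with $z$.

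**Existence of $r_3$.** Take $\chi=k^{-2}\mathbf 1_{k<P}$. By convexity, the angular average of $x_0$ is at least its value at $\alpha=0$. Restricting the radial integrals to $k^2+k'^2<P^2$, we find

$$
\langle\chi,x_0\chi\rangle\ge2\pi\ln(1+P^2),\qquad \langle\chi,\tau\chi\rangle\le4\pi\Big[rP+\operatorname{arsinh}P-\frac{\sqrt{1+P^2}-1}{P}\Big].
$$

For large $P$, the first bound is at least $4\pi\ln P$, while the second is $4\pi[rP+\ln P+\ln2-1+o(1)]$. Since $\ln2<1$, a fixed large $P$ and a fixed small $r$ give an eigenvalue above 1 for every $\alpha$. Thus $r_3$ exists, is continuous, and satisfies $r_3\asymp1$.

Compactness of the set $(\alpha,z)\in[0,1]^2$ now gives $\lambda_z\asymp1$ and a uniform gap below $\lambda_z$. Monotonicity in $z$ gives the bound for $z\ge3/4$. Applying the Cauchy–Schwarz inequality to $e_z=B_ze_z/\lambda_z$ gives the second bound in Eq. (5) and the continuity of $e_z(\mathbf k)$.

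**Small $z$.** Put $\tau_z=\tau(k^2+z)$ and $J=\sqrt{\tau_0/\tau_z}$. Then

$$
0\le x_0-x_z\le zx_0,\qquad 0\le1-J\lesssim\frac zD,\qquad \int\frac{d^3k}{k^2}\Big(\frac zD\Big)^2\asymp\sqrt z .
$$

With Eq. (5), these imply $\|B_z-B_0\|\lesssim z^{1/4}$. Hence $1-\lambda_z$ and $\|e_z-e_0\|$ are $O(z^{1/4})$. Next consider

$$
\sqrt{\tau(D)}\,e_z(\mathbf k)=\frac1{\lambda_z}\int d^3k'\,\frac{x_z(\mathbf k,\mathbf k')}{\sqrt{\tau(D')}}\,e_z(\mathbf k').
$$

For $k\le1$ we have $|x_z(\mathbf k,\mathbf k')-x_0(0,\mathbf k')|\lesssim(k+z)(1+k')^{-3}$. The factor multiplying $e_z(\mathbf k')$ therefore differs from its value at $k=z=0$ by $O(k+z^{1/4})$ in $L^2$. This proves the first part of Eq. (6) for $k\le1$, with

$$
\nu=\tau'(0)^{-1/2}\int d^3k'\,x_0(0,\mathbf k')\,\tau(k'^2)^{-1/2}e_0(\mathbf k').
$$

The number $\nu$ is positive and continuous in $\alpha$, so $\nu\asymp1$. For $k>1$ the estimate follows from Eq. (5).

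Finally, let $\chi_z=e_z/\sqrt{\tau_z}$, so that $\lambda_z\tau_z\chi_z=x_z\chi_z$. Combining the equations at $z$ and at $0$ gives

$$
(1-\lambda_z)\langle\chi_0,\tau_0\chi_z\rangle=\lambda_z\langle\chi_0,(\tau_z-\tau_0)\chi_z\rangle+\langle\chi_0,(x_0-x_z)\chi_z\rangle .
$$

On the left, $\langle\chi_0,\tau_0\chi_z\rangle=\langle e_0,Je_z\rangle=1+O(z^{1/4})$. The last term on the right lies between $0$ and $z$. Since $\tau'(D)=\tau'(0)+O(\min(1,D))$, the remaining matrix element is

$$
z\int d^3k\,\frac{\nu^2+O(D^{1/4})}{k^2(k^2+z)}=2\pi^2\nu^2\sqrt z+O(z^{3/4}).
$$

This proves the expansion of $\lambda_z$. Continuity and $\lambda_z<1$ extend $1-\lambda_z\asymp\sqrt z$ to all $0<z\le1$. ∎

## Appendix B: Proof of Lemma 2

We treat the terms of Eq. (9) in turn. The first equals $\|f\|^2+t\|g\|^2$. Put $\tilde f=p^{1/8}f$, which is the image of $(e^{-x/8}u,f_\perp)$ under a fixed contraction. Throughout, $D\asymp k_1^2+k_2^2$.

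**Resonant term.** As a form in $f$, $\langle Ug,\Pi Ug\rangle$ has the kernel

$$
A=\sqrt{\frac{\lambda_z\lambda_{z'}}{(1-\lambda_z)(1-\lambda_{z'})}}\;e_z(\mathbf p'+\beta\mathbf p)\,e_{z'}(\mathbf p+\beta\mathbf p').
$$

By Eq. (6),

$$
A=A_0\,[1+O(D^{1/4})],\qquad A_0=\frac1{2\pi^2\cos\omega\,\sqrt{pp'}\,D},\qquad D=p^2+p'^2+2\beta\,\mathbf p\cdot\mathbf p'\ge pp'.
$$

As a form in $\tilde f$, the kernel of $A-A_0$ is $O((pp')^{-11/8})$. This is square integrable on the unit balls, so we assign $A-A_0$ to $\mathcal R$.

The kernel $A_0$ is rotation invariant. Its angular average gives the convolution in Eq. (10), with

$$
K(x)=\frac1{\pi\sin2\omega}\ln\frac{\cosh x+\sin\omega}{\cosh x-\sin\omega}.
$$

The Fourier transform of $K$ is Eq. (11).

On $f_\perp$ we may subtract any angle-independent kernel from $A_0$. Write $A_0=A_*/[\cos\omega\,(1+\epsilon y)]$. Here $A_*$ is the kernel at $\omega=0$, which has norm at most 1, $y$ is the cosine of the angle between $\mathbf p$ and $\mathbf p'$, and $\epsilon=2\beta pp'/(p^2+p'^2)\le1/2$. Then

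$$
\Big|\frac1{1+\epsilon y}-\frac1{1-\epsilon^2}\Big|\le\frac23 .
$$

The norm of $A_0$ on $f_\perp$ is thus at most $4/(3\sqrt3)<1$. We assign $\langle f_\perp,(1-A_0)f_\perp\rangle$ to $\mathcal S$.

**Terms containing $B^\flat\Pi Ug$.** At fixed $\mathbf p$, $B^\flat$ is either $B_z$ or $B_z(1-|e_z\rangle\langle e_z|)$. Its kernel therefore obeys the first bound in Eq. (5), and it is $O((DD')^{-1/2})$. Furthermore,

$$
|\Pi Ug|\lesssim k_1^{-5/8}D^{-1/2}\,|\tilde f(\mathbf k_1)|,\qquad \int\frac{d^3p}{(q^2+p^2)^2}=\frac{\pi^2}{q}.
$$

The squared Hilbert–Schmidt norm of $\tilde f\mapsto B^\flat\Pi Ug$ is thus $O(\int_{q<1}d^3q\,q^{-9/4})=O(1)$.

By the same bounds and the Cauchy–Schwarz inequality in $\mathbf p$, the form $\langle\Pi Ug,B^\flat\Pi Ug\rangle$ has a kernel in $\tilde f$ that is $O((qq')^{-9/8})$. This is also square integrable. Both terms are assigned to $\mathcal R$.

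**Terms quadratic in $\phi$.** These equal $\langle\phi,(1-F_1-F_2)\phi\rangle$, with $F_1=B^\flat/(1+t)$ and $F_2=\Pi F_1\Pi$. In the kernel of $F_1F_2$, each factor changes one momentum. Applying Eq. (5) to each factor bounds the squared Hilbert–Schmidt norm by

$$
C\int\frac{d^3k_1\,d^3k_2}{D^2(1+D)^2}=O(1).
$$

Define

$$
Z=\sqrt{1-F_1}\,(1-F_2)\sqrt{1-F_1},\qquad Y=\big(1+\sqrt{1-F_1}\big)^{-1}.
$$

Since $-1\le F_i\le1-b$, we have $b^2\le Z\le4$. Using $\sqrt{1-F_1}=1-YF_1$, we find

$$
1-F_1-F_2=Z-YF_1F_2-F_2F_1Y+YF_1F_2F_1Y .
$$

We assign $Z$ to $\mathcal S$ and the three Hilbert–Schmidt terms to $\mathcal R$.

**Continuity.** For $\alpha\le1/2$ we have $T\asymp k_0^2+k_1^2+k_2^2$. In the original momenta, the kernel of $B^\flat$ is then bounded by a constant times

$$
\frac{1}{\sqrt{DD'}\,(1+T)}+\frac1{\sqrt{D(1+D)\,D'(1+D')}},
$$

with $D$, $D'$ and $T$ evaluated at $\alpha=0$. This fixed majorant satisfies all the kernel bounds used above. The majorant for $A-A_0$ is also independent of $\alpha$.

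All kernels converge pointwise as $(\alpha,t)\to(0,0)$, by Lemma 1. Dominated convergence gives Hilbert–Schmidt convergence of the kernels assigned to $\mathcal R$ and of $F_1F_2$. It also gives strong convergence of $A_0$ and $F_i$, and hence of $Y$ and $Z$. Multiplication by bounded, strongly convergent self-adjoint operators preserves Hilbert–Schmidt convergence, which completes the proof. ∎
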